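# Wave-Number Selection and Nonlinear Profile of Density Modulations in the Accelerated Bose-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Bose-Hubbard superfluid that is accelerated at a small rate $\alpha$ through its dynamical instability, starting from noise of amplitude $\delta$. From the nonlinear Gutzwiller equations we derive the delay of the collapse and the principal wave number of the density modulation. They scale as $[\alpha\ln(1/\delta)]^{1/2}$ and $[\alpha\ln(1/\delta)]^{1/4}$, with explicit coefficients. The selected wave number is half the edge of the unstable band, and is smaller than that of the fastest Bogoliubov mode by a factor $\sqrt2$. At exactly this wave number the nonlinear stage can be solved in closed form, which gives the profile and all its side peaks. The proof requires a single-site matrix condition. We verify it for the three-state model at unit filling and every interaction strength, and for any occupation cutoff near the Mott transition.

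## 1. Introduction

A condensate moving through an optical lattice loses its superflow above a critical momentum $p_c$, even without dissipation. This dynamical instability was predicted from the Gross-Pitaevskii equation [1,2] and has been observed [3,4]. For the Bose-Hubbard (BH) model, the dynamical Gutzwiller approximation gives $p_c$ from weak coupling to the Mott transition [5,6]. The stability boundary has also been computed from the excitation spectrum [7], derived for the quantum phase model [8], and extended to spin-1 bosons [9].

Asaoka, Tsuchiura, Yamashita, and Toga [10] simulated a ramp $p=\alpha t$. They found that the condensate collapses at a momentum $p_c'>p_c$. The collapse is preceded by a density modulation whose wave number $q$ depends on the interaction and on $\alpha$, and whose harmonics appear as side peaks. They identified $q$ with the fastest Bogoliubov mode at $p_c'$. Their analysis takes $p_c'$ from the simulation and gives no formula for it or for the side peaks.

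Two general ideas bear on this problem. First, a ramp selects modes by their accumulated gain. This is familiar from spinodal decomposition [11] and from Kibble-Zurek arguments for condensates [12], and it was recently examined numerically for a holographic superfluid [13]. Second, formal modulation theory gives a Boussinesq equation where two sound velocities merge [14]. That equation has logarithmic exact solutions [15], including resonant [16] and collapsing [17] ones.

In this work we determine $p_c'$, $q$, and the nonlinear profile from the lattice equations, with control of the errors. The exponents are those that a Kibble-Zurek estimate would suggest. To our knowledge, the coefficients, the closed-form profile, and the proof are new. The key observation is that the accumulated gain selects precisely the resonant wave number of the Boussinesq equation.

## 2. Model and Methods

We consider

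$$
\hat{\mathcal H}=-J\sum_{\langle i,j\rangle}(\hat a_i^\dagger\hat a_j+\hat a_j^\dagger\hat a_i)+\frac U2\sum_i\hat n_i(\hat n_i-1)
\tag{1}
$$

on a hypercubic lattice of dimension $d\ge2$, with filling $\bar n$ and occupation cutoff $N\ge2$. The flow runs along a ring of $L$ sites labeled by $x$. We take the state to be uniform across the flow, as observed in Ref. 10. The Gutzwiller amplitudes obey $i\dot f_{x,j}=\partial H/\partial\bar f_{x,j}$, where $\psi_x=\langle\hat a\rangle_x$ and

$$
H=\sum_x\Big[\tfrac U2\langle\hat n(\hat n-1)\rangle_x-2J(d-1)|\psi_x|^2-2J\,\mathrm{Re}\,(e^{ip}\bar\psi_x\psi_{x+1})\Big].
\tag{2}
$$

Write $f_j=\sqrt{\pi_j}\,e^{i\vartheta_j}$. The density $n=\sum_j j\pi_j$ is conjugate to $\theta=\vartheta_1-\vartheta_0$. We denote the remaining canonical pairs $(\pi_j,\vartheta_j-\vartheta_0-j\theta)$, $j\ge2$, by $y$. With the local phase gradient $u_{x+1/2}=p+\theta_{x+1}-\theta_x$ and $p=\alpha t$, the equations become

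$$
\dot n=-\nabla\frac{\partial H}{\partial u},\qquad
\dot u=\alpha-\nabla\frac{\partial H}{\partial n},\qquad
\dot y=\mathbb J\frac{\partial H}{\partial y}.
\tag{3}
$$

Here $\nabla$ is the centered difference and $\mathbb J$ is the symplectic matrix.

A steady flow is described by the positive ground state $f$ of

$$
\hat h=\tfrac U2\hat n(\hat n-1)-\mu\hat n-K\psi(\hat a+\hat a^\dagger),\qquad K=2J(d-1+\cos p).
$$

Let $\Pi$ project onto $f^\perp$, and let $\Omega>0$ be the restriction to $f^\perp$ of $\hat h$ minus its lowest eigenvalue. Define

$$
\begin{gathered}
\xi=\Pi(\hat a^\dagger+\hat a)f,\qquad \eta=\Pi(\hat a^\dagger-\hat a)f,\qquad \nu=\Pi\hat nf,\\
A=\Omega-K\xi\xi^T,\qquad W=\Omega^{-1}-\frac{\nu\nu^T}{K\psi^2}.
\end{gathered}
\tag{4}
$$

The commutator $[\hat h,\hat n]$ gives $\Omega\nu=K\psi\eta$, and $[\hat a,\hat n]=\hat a$ gives $\eta\cdot\nu=\psi$.

A real perturbation $\mathbf X\in f^\perp$ changes $n$ by $2\nu\cdot\mathbf X$, $\psi$ by $\xi\cdot\mathbf X$, and the grand-canonical energy by $\mathbf X\cdot A\mathbf X$. Let $E(n,p)$ be the steady energy per site, with subscripts denoting derivatives. Minimization gives

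$$
\begin{gathered}
E_{nn}=\frac1{2\nu\cdot A^{-1}\nu},\qquad
w\equiv\frac{\partial\psi^2}{\partial n}=\psi\,\frac{\xi\cdot A^{-1}\nu}{\nu\cdot A^{-1}\nu},\\
c\equiv\frac{\partial\ln\psi}{\partial K}\Big|_n=\xi\cdot z=z\cdot Az,\qquad z=A^{-1}(\xi-w\nu/\psi)\perp\nu .
\end{gathered}
\tag{5}
$$

The current is $E_p=2J\psi^2\sin p$. Hence

$$
v\equiv E_{np}=2Jw\sin p,\qquad E_{pp}=2J\psi^2(\cos p-4Jc\sin^2p).
\tag{6}
$$

We use the following condition, which involves only $N\times N$ matrices.

**Condition (S).** The superfluid ground state continues in $p$ to a first zero $p_c<\pi/2$ of $E_{pp}$, where $E_{ppp}<0$. For $0\le p\le p_c$, both $A$ and

$$
M=A+4J\cos p\;\xi\xi^T-4v^2W
\tag{7}
$$

are positive definite.

It makes the two coefficients

$$
a=-E_{nn}E_{ppp},\qquad b=\frac{J\psi^2E_{nn}\cos p}{2c}\;z\cdot Mz\qquad(p=p_c)
\tag{8}
$$

positive.

The ramp starts from the ground state at $p=0$. Every coordinate $n_x,\theta_x,y_x$ is displaced by an independent Gaussian variable of standard deviation $\delta$. We define

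$$
\Lambda=\ln\frac1\delta,\qquad
q=\Big(\frac{a\,\alpha\Lambda}{2\sqrt3\,b^{3/2}}\Big)^{1/4},\qquad
\Delta p=\frac{4bq^2}{a}=\Big(\frac{8\sqrt b\,\alpha\Lambda}{\sqrt3\,a}\Big)^{1/2},\qquad
\gamma=\sqrt{3b}\,q^2 .
\tag{9}
$$

All asymptotic statements refer to the limit

$$
\alpha\to0,\qquad \alpha\Lambda\to0,\qquad \ln(1/\alpha)+\ln L=o(\Lambda),
\tag{10}
$$

with either $Lq\to\infty$ or $Lq/2\pi$ tending to a positive integer. Fourier series are written $F_x=\sum_{|k|\le\pi}F_ke^{ikx}$.

## 3. Results and Discussion

Let $u^{\rm lin}$ be the phase-gradient perturbation obtained by linearizing Eq. (3) about the uniform accelerated flow. Define a trigonometric polynomial $\varphi$ of zero mean, and its amplitude $s$, by

$$
\frac{12b}{a}\,\partial_x^2\varphi=u^{\rm lin},\qquad s(t)=\sum_k|\varphi_k(t)|.
$$

Fix any $s_0\in(0,1)$. We define the collapse momentum $p_c'$ as the first momentum at which $s=s_0$.

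**Theorem.** *Under (S), the following statements hold in the limit (10) with probability tending to one.*

*(i) $p_c'-p_c=[1+o(1)]\,\Delta p$, independently of $s_0$. At $p_c'$, all but a vanishing fraction of $s$ is carried by wave numbers $|k|=[1+o(1)]\,q$.*

*(ii) Up to $p_c'$, the solution of the nonlinear equations (3) is*

$$
u-p=\frac{12b}{a}\,\partial_x^2\ln(1+\varphi)+o(q^2),\qquad
n-\bar n=-\frac{12b\gamma}{aE_{nn}}\,\partial_x\frac{\varphi}{1+\varphi}+o(q^3),
\tag{11}
$$

*with $E_{nn}$ taken at $p_c$. The error bounds hold for the sum of the moduli of the Fourier coefficients, and hence uniformly in $x$.*

We first describe the consequences. At $p_c'$ the unstable band is $|k|<2q$, and the fastest mode is $|k|=\sqrt2\,q$ [see Eq. (20)]. The principal mode is therefore not the fastest one. In the linear solution, the fastest mode has reached an amplitude of at most $\delta^{0.23}$.

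Suppose next that $Lq/2\pi$ tends to an integer. Then a single mode survives, $\varphi=s\cos\Phi$ with $\partial_x\Phi=[1+o(1)]q$. To leading order, Eq. (11) gives

$$
n-\bar n=\frac{12b\gamma q}{aE_{nn}}\frac{s\sin\Phi}{(1+s\cos\Phi)^2}
=\frac{24b\gamma q}{aE_{nn}\sqrt{1-s^2}}\sum_{j\ge1}(-1)^{j+1}j\rho^{\,j}\sin j\Phi,
\tag{12}
$$

where $\rho=s/(1+\sqrt{1-s^2})$. The side peaks thus have the universal ratios

$$
\frac{|n_{jq}|}{|n_q|}=j\rho^{\,j-1},\qquad \frac{|n_q|\,|n_{3q}|}{|n_{2q}|^2}=\frac34 .
\tag{13}
$$

As $s\to1$, arbitrarily many harmonics become comparable. The phase gradient develops one spike per period, of height

$$
\max_x(u-p)=3\Delta p\,\frac{s}{1-s}.
$$

This exceeds any prescribed multiple of $\Delta p$ without changing $p_c'-p_c$ at leading order. Equation (12) therefore reproduces the sequence reported in Ref. 10: one peak, then its harmonics, then many peaks together.

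We now prove the theorem. Below, $C$ and $c_0$ denote positive constants independent of $\alpha$, $\delta$, and $L$.

*Bogoliubov modes.* Write the perturbation of $f$ at wave number $k$ as $\mathbf X+\mathbf Y$. Here $\mathbf X$ is the Fourier coefficient of its real part, and $\mathbf Y$ that of $i$ times its imaginary part. Put

$$
\Delta=4J\cos p\,\sin^2(k/2),\qquad B=2J\sin p\sin k .
$$

At fixed $p$, the linearized equations are

$$
i\dot{\mathbf Y}=[\Omega-(K-\Delta)\xi\xi^T]\mathbf X+B\xi\eta^T\mathbf Y,\qquad
i\dot{\mathbf X}=[\Omega-(K-\Delta)\eta\eta^T]\mathbf Y+B\eta\xi^T\mathbf X .
$$

They conserve both the quadratic energy and the Krein form $2\,\mathrm{Re}\,\mathbf X^\dagger\mathbf Y$. Let $Q_\omega$ be the former minus $\omega$ times the latter. The mode frequencies are the values of $\omega$ at which $Q_\omega$ is singular.

Writing $\mathbf Y=\vartheta\nu+\mathbf Y'$ with $\eta\cdot\mathbf Y'=0$, we have for real $\omega$

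$$
Q_\omega=\mathbf X^\dagger A\mathbf X+\mathbf Y'^\dagger\Omega\mathbf Y'+\Delta(|\xi\cdot\mathbf X|^2+\psi^2|\vartheta|^2)
+2\,\mathrm{Re}\,[\bar\vartheta(B\psi\xi-\omega\nu)\cdot\mathbf X-\omega\mathbf Y'^\dagger\mathbf X].
$$

Eliminating $\vartheta$ and $\mathbf Y'$ leaves the matrix

$$
\tilde Q_\omega=A+\Delta\xi\xi^T-\omega^2W-\Delta^{-1}(B\xi-\omega\nu/\psi)(B\xi-\omega\nu/\psi)^T .
\tag{14}
$$

Choose $\omega=wB$, so that the last vector is $BAz$. The Schwarz inequality gives $(Az)(Az)^T\le cA$. For $p\le p_c$, Eq. (6) gives $cB^2/\Delta\le\cos^2(k/2)$. Since $w^2B^2\le4v^2\sin^2(k/2)$ and $W\ge0$,

$$
\tilde Q_{wB}\ge\sin^2(k/2)\,M>0\qquad(k\ne0).
\tag{15}
$$

Thus, for any fixed $k_0>0$, the modes with $|k|\ge k_0$ have a conserved form that is uniformly positive and smooth in $p$. By continuity, this remains true slightly beyond $p_c$.

*Long waves.* Let $y_*(p)$ be the steady value of $y$. Positivity of $A$ and $\Omega$ implies $H_{yy}>0$. At $k=0$, the $n$ and $u$ rows of the linearized Eq. (3) vanish, while $\mathbb JH_{yy}$ is invertible. For $|k|\le k_0$, with $k_0$ small, the space therefore splits analytically into two invariant subspaces.

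The fast subspace is a graph $(n,u)=O(k)y$ over $y$. We call its coordinate $\zeta$. The energy is positive on it, and we use the energy to define $|\zeta|$.

The slow subspace is a graph over $(n,u)$, with coordinates $(\tilde n,\tilde u)$. Reality and the symmetry $f_x(t)\to\bar f_{-x}(-t)$ show that its generator is $-ikS(k^2,p)$ with $S$ real. By Eq. (3),

$$
S(0,p)=\begin{pmatrix}v&E_{pp}\\E_{nn}&v\end{pmatrix}.
$$

Set $m=S_{21}\tilde n+\frac12(S_{22}-S_{11})\tilde u$ and $v_k=\frac12\mathrm{tr}\,S$. The linear equations at fixed $p$ become

$$
\dot{\tilde u}=-ik(v_k\tilde u+m),\qquad \dot m=-ik(v_km+D\tilde u),\qquad \dot\zeta=\mathcal F\zeta ,
\tag{16}
$$

where $D=v_k^2-\det S$ is real and even in $k$, and $D(0,p)=E_{nn}E_{pp}$. The density perturbation is

$$
m/E_{nn}+O(k^2)(m,\tilde u)+O(k)\zeta .
\tag{17}
$$

To find the $k^2$ term of $D$ at $p_c$, put $\omega=wB+\varpi k^2$ in Eq. (14). Now $cB^2/\Delta=\cos^2(k/2)$, and the expansion in $k$ has three relevant parts.

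- The zeroth-order matrix $A_0=A-(Az)(Az)^T/c$ has kernel $z$ and satisfies $A_0A^{-1}\nu=\nu$.
- The first-order term is $(B\varpi k^2/\Delta\psi)(Az\nu^T+\nu z^TA)$. Its diagonal element on $z$ vanishes.
- The second-order term has diagonal element $k^2z\cdot Mz/4$.

Second-order perturbation theory gives a zero eigenvalue when

$$
\frac{z\cdot Mz}{4}=\frac{c\,\varpi^2}{2J\psi^2E_{nn}\cos p_c},
$$

that is, when $\varpi^2=b$. Consequently

$$
D=a(p_c-p)+bk^2+O\big(k^4+(p-p_c)^2\big).
\tag{18}
$$

*Growth during the ramp.* We consider $p\le p_c+2\Delta p$. The uniform accelerated solution satisfies $y=y_*+O(\alpha)$. To see this, solve $\mathbb JH_{yy}y_1=\partial_py_*$. Then $\hat y=y_*+\alpha y_1$ obeys Eq. (3) up to $O(\alpha^2)$. The relative energy

$$
\mathcal E=H(y)-H(\hat y)-H_y(\hat y)\cdot(y-\hat y)\asymp|y-\hat y|^2
$$

satisfies $\dot{\mathcal E}\le C\alpha\mathcal E+C\alpha^2\sqrt{\mathcal E}$. Hence $\mathcal E=O(\alpha^2)$ for $t\le C/\alpha$.

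Let $V$ be the deviation of $(n,u,y)$ from this solution. It obeys

$$
\dot V=\mathcal J[\mathcal H(t)V+\mathcal N(t,V)].
$$

Here $\mathcal J$ is the operator acting on the gradient of $H$ in Eq. (3), $\mathcal H$ is the Hessian, and $\mathcal N=O(V^2)$ is local and analytic. The $n$ and $u$ rows of $\mathcal J$ are $O(k)$.

The ramp and the time dependence of the coordinates add linear terms of order $\alpha$ to Eq. (16). In the $m$ equation these are $O(\alpha)(|m|+|k||\tilde u|+|k||\zeta|)$, because $m=E_{nn}V_n+O(k)V$.

We use the two norms

$$
\|V\|=\sum_k\Big(1+\frac{|k|}q\Big)|V_k|,\qquad
[V]=\sum_k\big\{|V_{n,k}|+(q+|k|)(|V_{u,k}|+|V_{y,k}|)\big\}.
$$

The first is a Banach-algebra norm. Also $q\|V\|\le C[V]$ and $[\mathcal JF]\le Cq\|F\|$. Therefore, for small $\|V\|$ and $\|V'\|$,

$$
[\mathcal J\mathcal N(V)-\mathcal J\mathcal N(V')]\le C(\|V\|+\|V'\|)\,[V-V'].
\tag{19}
$$

Put $\sigma=\max(p-p_c,0)/\Delta p$ and $\kappa=|k|/q$. Equations (9) and (18) give the growth rate and its integral:

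$$
\begin{gathered}
\gamma_k=|k|\sqrt{(-D)_+}=\sqrt b\,q^2\kappa\sqrt{(4\sigma-\kappa^2)_+}+o(q^2),\\
\int\gamma_k\,dt=\Lambda G(\kappa,\sigma)+o(\Lambda),\qquad
G=\frac{\kappa\,(4\sigma-\kappa^2)_+^{3/2}}{3\sqrt3}.
\end{gathered}
\tag{20}
$$

The maximum of $G$ is $\sigma^2$, attained at $\kappa^2=\sigma$. Moreover, $\partial_\sigma G\le(2/\sqrt3)\,2\sigma$.

To pass through the turning points $D=0$, fix a small $\epsilon>0$ and define

$$
e_k^2=|m|^2+P\,(|\tilde u|^2+|\zeta|^2),\qquad P=\max(|D|,\epsilon q^2).
$$

For $|k|>k_0$, take $e_k^2=Q_{wB}$, whose logarithmic derivative is $O(\alpha)$. The sum $\sum_ke_k$ is equivalent to $[V]$ for $p\ge p_c$. Before that, it is equivalent within a factor $O(1/q)$. For $|k|\le k_0$, Eq. (16) and its $O(\alpha)$ corrections give

$$
\Big|\frac{d\ln e_k}{dt}\Big|\le\frac{|k||P-D|}{2\sqrt P}+\frac{|\dot P|}{2P}+C_\epsilon\alpha .
\tag{21}
$$

The first term equals $\gamma_k$ when $|D|\ge\epsilon q^2$. Otherwise it is at most $C\sqrt\epsilon\,q^2$, and this occurs only during a time $O(\Lambda/q^2)$. The second term integrates to at most $C_\epsilon\ln(1/q)=o(\Lambda)$, and it is $o(q^2)$ for $p\ge p_c$.

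Since $\epsilon$ is arbitrary, the linear propagator satisfies, in either time direction,

$$
\ln\|\mathcal U_k(t,t')\|\le\Lambda\,|G(\kappa,\sigma)-G(\kappa,\sigma')|+o(\Lambda).
\tag{22}
$$

With probability tending to one, $[V(0)]\le\delta e^{o(\Lambda)}$. Each mode of $V^{\rm lin}$ is then at most $\exp\{\Lambda(G-1)+o(\Lambda)\}$.

*Selection of the principal mode.* Fix a small $\beta>0$. We call $|\sigma-1|\le\beta^2$ the window and $|\kappa-1|\le\beta$ the band. Let $t_1$ be the start of the window, where $\sigma=\sigma_1=1-\beta^2$. From here on, $C$ and $c_0$ are also independent of $\beta$.

When $-D\ge c_0q^2$, split a mode into its component $g$ along the growing eigenvector of Eq. (16) and the remainder $h$. Measured in the norm $e_k$ with $P=-D$, they satisfy

$$
\frac{d|g|}{dt}=\gamma_k|g|+o(q^2)(|g|+|h|),\qquad \frac{d|h|}{dt}\le o(q^2)(|g|+|h|).
$$

The cone $|h|\le\beta|g|$ is therefore forward invariant. Inside it, a mode grows at the rate $\gamma_k+o(q^2)$. While a mode stays outside, it gains at most $e^{o(\Lambda)}$.

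The ring has a wave number $k_1$ with $\kappa\to1$. Start this mode along $g$ at $\sigma=\frac14+\epsilon'$, and use Eq. (22) backward to $t=0$. Since $\epsilon'>0$ is arbitrary,

$$
\ln\|\mathcal U_{k_1}(t_1,0)\|=\Lambda G(1,\sigma_1)+o(\Lambda).
$$

With probability tending to one, the Gaussian seed has a component at least $\delta e^{-o(\Lambda)}$ along the most amplified direction. Thus this mode attains its upper bound within a factor $e^{o(\Lambda)}$.

Call a band mode *good* if it lies in the cone at $t_1$. A band mode that is not good has been outside the cone since $\sigma=\frac12$, and has lost a fixed part of its gain. In particular, $k_1$ is good. Throughout the window we also have

$$
G(1,\sigma)\ge\sigma^2-C\beta^4,\qquad G(\kappa,\sigma)\le\sigma^2-c_0\beta^2\quad\text{outside the band}.
$$

All modes other than the good ones are therefore smaller than the mode $k_1$ by a factor $e^{-c_0\beta^2\Lambda}$. This factor dominates every power of $L$ and $\alpha$. We may consequently define $\varphi$ and $s$ in the window from the $\tilde u$ components of the good modes alone.

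The good modes satisfy

$$
\dot\varphi_k=\{-ikv+\gamma+O(\beta q^2)\}\varphi_k,\qquad |\zeta_k|\le C\beta|\tilde u_k|,\qquad -ikm_k=\{\gamma+O(\beta q^2)\}\tilde u_k,
\tag{23}
$$

where $v$ is taken at $p_c$. Now $s\le e^{-\beta^2\Lambda}$ up to $t_1$. At the end of the window $s\gg1$, because $G(1,1+\beta^2)>1$. Hence $p_c'$ lies in the window. Since $\beta$ is arbitrary, this proves (i).

*Nonlinear stage.* As in the instability method of Refs. 18 and 19, the essential point is that the square of the dominant mode grows faster than any linear mode. Here this is the inequality $2>2/\sqrt3$.

For $t\le t_1$, put $R=V-V^{\rm lin}$, and assume provisionally that $[R]\le e^{\Lambda(\sigma^2-1)}$. Duhamel's formula with Eqs. (19) and (22) gives

$$
\ln[R]\le\Lambda\max_{\sigma'\le\sigma}\Big\{\frac2{\sqrt3}(\sigma^2-\sigma'^2)+2(\sigma'^2-1)\Big\}+o(\Lambda)=2\Lambda(\sigma^2-1)+o(\Lambda).
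$$

This improves the assumed bound, which therefore holds by continuity. Both sides of Eq. (11) are exponentially small up to $t_1$. Using $G(1,\sigma_1)\ge\sigma_1^2-C\beta^4$, we also obtain

$$
[R(t_1)]\le s(t_1)^{3/2}e^{-\beta^2\Lambda/3}.
\tag{24}
$$

In the window we need the quadratic term of the $m$ equation. Since $m=E_{nn}V_n+O(k)V$, its forcing has the form

$$
(\mathcal JF)_m=-ikE_{nn}(F_u+\lambda\cdot F_y)+O(k^2)F
$$

for some vector $\lambda$. The linear equation for $m$ does not contain $\zeta$. Applying the formula to $F=\mathcal H\,(0,0,y)$ therefore fixes $\lambda=-H_{yy}^{-1}H_{yu}=\partial_py_*$.

To leading order $V=\tilde u\,\mathbf t$, where $\mathbf t=(0,1,\partial_py_*)$. Because $H_y=0$ along the steady branch, the third derivative of $H$ in the direction $\mathbf t$ is $E_{ppp}$. The quadratic forcing of $m$ is thus $\partial_x(a\tilde u^2/2)$.

Introduce

$$
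X=q(x-vt),\qquad T=\sqrt b\,q^2t,\qquad \tilde u=\frac{6bq^2}{a}\mathsf u,\qquad m=\frac{6b^{3/2}q^3}{a}\mathsf m .
$$

The leading slow equations at $\sigma=1$ are the Boussinesq system

$$
\mathsf u_T+\mathsf m_X=0,\qquad \mathsf m_T=(4\mathsf u+\mathsf u_{XX}+3\mathsf u^2)_X .
\tag{25}
$$

If $\varphi_{XX}=-\varphi$ and $\varphi_T=\sqrt3\,\varphi$, it is solved exactly by

$$
\mathsf u=2\partial_X^2\ln(1+\varphi),\qquad \mathsf m=-2\sqrt3\,\partial_X\frac\varphi{1+\varphi}.
\tag{26}
$$

The first equation is immediate. For the second, $I=\varphi^2+\varphi_X^2$ is independent of $X$, and $\mathsf u=-2(\varphi+I)/(1+\varphi)^2$. Direct differentiation then gives

$$
4\mathsf u+\mathsf u_{XX}+3\mathsf u^2=-\frac{6\varphi}{(1+\varphi)^2},
$$

whose $X$ derivative is $\mathsf m_T$.

This simplification is special to the selected mode. At a general $\kappa$, the two-wave solution of Hirota's form [15] has the argument

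$$
1+s\cos\kappa X+\frac{1-\kappa^2}{4-\kappa^2}\,s^2
$$

in the logarithm. The last term vanishes at $\kappa=1$.

Now insert our $\varphi$ into Eq. (26). For $s\le s_0<1$, the expansions in powers of $\varphi$ converge in the norm $\|\cdot\|$, together with all $X$ derivatives. Their tails beyond $k_0$ are exponentially small in $1/q$, and we discard them.

Define $V^{\rm app}$ by adding two corrections to $V^{\rm lin}$. The first is the nonlinear part of Eq. (26). The second is a fast component equal to $-\mathcal F(0,p_c)^{-1}$ times the quadratic forcing of $\zeta$ produced by $\tilde u\,\mathbf t$; its size is $O(q^4s^2)$. In the norm $[\,\cdot\,]$, the residual of $V^{\rm app}$ in the full equation consists of the following terms.

1. The residual of Eq. (25), with its linear part removed because $V^{\rm lin}$ solves the linear equation exactly. Each term contains $\varphi_{XX}+\varphi$, $\varphi_T-\sqrt3\varphi$, or one of their $X$ derivatives. By Eq. (23), this contributes $O(\beta q^5s^2)$.
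2. The error from replacing $V^{\rm app}$ by $\tilde u\,\mathbf t$ in the quadratic terms, and $\sigma$ by $1$. By Eq. (23), this is $O((\beta+q)q^5s^2)$.
3. Higher gradients, cubic terms, the variation of the coefficients, the nonlinearity in the $\tilde u$ equation, and the time derivative of the fast correction. These are $O(q^6s^2)$.
4. The $O(\alpha)$ terms acting on the two corrections. These are $o(q^5s^2)$, since $\alpha\asymp q^4/\Lambda$.

The total residual is thus at most $C\beta q^5s^2$.

Let $\mathcal R=\sum_ke_k(V-V^{\rm app})$, with a fixed small $\epsilon$. By Eqs. (20) and (21), linear growth in the window has rate at most $1.3\gamma$. Equation (19) then gives

$$
\dot{\mathcal R}\le\{1.3\gamma+C(q^2s+\mathcal R/q)\}\mathcal R+C\beta q^5s^2 .
\tag{27}
$$

Equation (23) gives $\dot s\ge0.9\gamma s$. Hence

$$
e^{1.3\gamma(t-t')}\le\{s(t)/s(t')\}^{3/2},\qquad \int q^2s\,dt\le C .
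$$

As long as $\mathcal R\le q^3s$, Gronwall's inequality yields

$$
\mathcal R(t)\le C\,\mathcal R(t_1)\{s(t)/s(t_1)\}^{3/2}+C\beta q^3s^2\le C\beta q^3s^{3/2}.
$$

The last step uses Eq. (24) and the fact that the corrections at $t_1$ are $O(q^3s^2)$. For small $\beta$, the assumption $\mathcal R\le q^3s$ is therefore maintained up to $p_c'$.

Together with Eqs. (17) and (23), this gives Eq. (11) with errors $O(\beta q^2)$ and $O(\beta q^3)$. Letting $\beta\to0$ proves (ii). $\square$

*Verification of (S).* Put $\tau=4J\cos p/K$, so that $M=(1-\tau)A+\tau\Omega-4v^2W$. For $d\ge2$ and $p\le p_c$,

$$
(1-\tau)K^2\ge4J^2\sin^2p,\qquad \tau K^2\ge16J^2Kc\sin^2p .
$$

Given $A>0$, a sufficient condition for $M>0$ is therefore

$$
A+4Kc\,\Omega>4w^2K^2W .
\tag{28}
$$

Differentiating Eq. (6) gives, at $p_c$,

$$
-E_{ppp}=2J\psi^2\Big[\frac{1+\cos^2p}{\sin p}-2J\sin p\cos p\;\partial_K\ln c\Big].
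\tag{29}
$$

This is positive whenever $c$ decreases with $K$.

Consider first $N=2$ and $\bar n=1$, the three-state truncation that underlies the Bogoliubov analysis of Ref. 10. Put

$$
\Gamma=\frac{3+2\sqrt2}{2},\qquad r=\frac{U}{2\Gamma K},\qquad c_\pm=\sqrt{\frac{1\pm r}{2}},\qquad |\pm\rangle=\frac{|2\rangle\pm|0\rangle}{\sqrt2}.
$$

For $0<r<1$ the steady state is $f=c_+|1\rangle+c_-|+\rangle$, with $\mu=(U-Kc_+^2)/2$ and $\psi^2=\Gamma(1-r^2)/4$. In the basis $\{|-\rangle,\ c_+|+\rangle-c_-|1\rangle\}$,

$$
\Omega=K\begin{pmatrix}\Gamma c_+^2&c_+/2\\c_+/2&\Gamma\end{pmatrix},\qquad
A=K\begin{pmatrix}2\sqrt2\,c_+^2&c_+c_-^2\\c_+c_-^2&\Gamma(1-r^2)\end{pmatrix},
$$

with $\xi=(c_+/2\sqrt\Gamma,\ \sqrt\Gamma\,r)$ and $\nu=(c_-,0)$. The determinant shows that $A>0$. Equations (5) and (8) give

$$
\begin{gathered}
w=\frac14,\qquad c=\frac{r^2}{K(1-r^2)},\qquad
E_{nn}=K\Big[\sqrt2\,\frac{1+r}{1-r}-\frac1{8\Gamma}\Big],\\
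b=\frac{JE_{nn}\cos p_c}{2}\Big[\frac{\psi^2}{\sin^2p_c}-\frac{J^2\sin^2p_c}{8\sqrt2\,K^2}\Big].
\end{gathered}
\tag{30}
$$

Here $c$ decreases with $K$ and diverges as $r\to1$. Hence $E_{pp}$ has a unique zero $p_c<\pi/2$ on the superfluid branch, and $a>0$.

Gershgorin's bound gives $\Omega\ge K$. Since $W\le\Omega^{-1}$, the right side of Eq. (28) is at most $K/4$. If $r^2\le\frac12$, Gershgorin's bound also gives $A\ge0.9K$. If $r^2\ge\frac12$, then $4Kc\,\Omega\ge4K$. Thus (S) holds for every $0<U<U_c=4\Gamma dJ$ and every $d\ge2$.

Next take any integer filling and any $N>\bar n$, with $U$ slightly below $U_c$. With $\ell=K\psi$, the lowest eigenvalue of $\hat h$ has the Landau expansion [20]

$$
\mathcal E_0(\mu)-\chi(\mu)\ell^2+g_4(\mu)\ell^4+\cdots .
$$

At the tip of the Mott lobe, $\chi'=0$, $\chi''>0$, and $g_4>0$. The cutoff can only remove a negative term from $g_4$. Self-consistency reads

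$$
1/K=\chi-2g_4\ell^2+\cdots,\qquad (n-\bar n)/\ell^2=\chi'-g_4'\ell^2+\cdots .
$$

By the implicit function theorem, $\ell^2$ is analytic in $K$ and $(n-\bar n)/\ell^2$. At $n=\bar n$ it vanishes linearly at the critical value $K_c$. Hence $c\simeq1/[2(K-K_c)]$ is large and decreasing.

Since $\chi'=O(\ell^2)$ there, $w$ stays bounded. Also $1-K\xi\cdot\Omega^{-1}\xi=4Kg_4\ell^2+\cdots>0$, so $A>0$. Finally, $\Omega$ stays bounded away from zero. Equations (28) and (29) then establish (S).

*Comparison with the simulations.* Equations (29) and (30) give $a\propto p_c^{-1}$ and $b\propto p_c^{-2}$ near the Mott transition, where $p_c^2\propto1-U/U_c$. With the limit (10) taken first,

$$
q\propto\big[(1-U/U_c)\,\alpha\ln(1/\delta)\big]^{1/4}.
\tag{31}
$$

This makes quantitative both trends seen in Ref. 10: the wavelength grows with $U$, and it grows as the ramp is slowed.

The ratio of $q$ to the band edge can be tested without knowing $\delta$. The quadratic in $\cos k$ in Eq. (7) of Ref. 10 has one root equal to $1$. Its constant term therefore gives the cosine of the band edge. At the reported values of $p_c'$ we obtain:

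| $U/U_c$ | $p_c'/\pi$ (Ref. 10) | $q/\pi$ (Ref. 10) | band edge$/\pi$ | ratio |
|---|---|---|---|---|
| 0.2 | 0.486 | 0.32 | 0.76 | 0.42 |
| 0.8 | 0.22 | 0.16 | 0.34 | 0.48 |

The theorem predicts the ratio $1/2$, whereas the fastest long-wave mode has the ratio $1/\sqrt2\simeq0.71$. The comparison is only indicative, because $q$ is not small in those runs and the band edge comes from a three-state approximation. The runs used $N=5$, and we have not verified (S) for that cutoff at these two values of $U$.

## 4. Summary

We have derived the delay, wave number, and nonlinear shape of the density modulation in a slowly accelerated BH superfluid, Eqs. (9) and (11). The principal wave number is half the edge of the unstable band. At this wave number the nonlinear solution is a logarithmic transform of the linear one, and the side peaks of a single mode obey the parameter-free ratios (13). The results hold whenever (S) does. In particular, they are unconditional for the three-state model at unit filling, and for any cutoff near the Mott transition.

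The theorem concerns Gutzwiller dynamics that is uniform across the flow and seeded by very weak classical noise. It follows the modulation for any $s<1$, but not through the subsequent loss of the condensate. On rings long enough to hold many competing modes, $s$ can exceed $\max_x|\varphi|$, and the theorem then stops before the spikes form. Quantum noise and phase slips [6] would have to be included for a quantitative comparison with experiment.
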